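\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Div}{div}
\def\phi{\varphi}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Strongly $F$-regular and $F$-pure surface singularities]{A short proof of the classification of strongly $F$-regular and $F$-pure surface singularities}
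\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Frobenius splitting; surface singularities; imperfect residue fields}
\subjclass[2020]{13A35, 14B05, 14J17}

\begin{document}

\begin{abstract}
Kawakami and Sato recently classified strongly $F$-regular and $F$-pure surface singularities over arbitrary residue fields, building on Hara's work over algebraically closed fields.
We give a short direct proof of their theorems, which reproves Hara's classification of strongly $F$-regular singularities along the way.
The main new ingredient is elementary and holds in every dimension: if a Frobenius splitting of a local ring vanishes along a divisor over the closed point, then that divisor is geometrically reduced over the residue field.
\end{abstract}

\maketitle

\section{Introduction}

A strongly $F$-regular $\Q$-Gorenstein singularity is Kawamata log terminal (klt), and a normal $F$-pure one is log canonical (lc) \cite{HW}. For surfaces, the failure of the converse statements can be read from the minimal resolution. This was worked out by Hara \cite{Hara} when the residue field is algebraically closed, following work of Watanabe \cite{Wat} and Mehta--Srinivas \cite{MS}.

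Imperfect residue fields appear as soon as one localizes a variety of dimension at least three in codimension two. In this generality, Sato and Takagi \cite{ST} showed that klt surface singularities are strongly $F$-regular when $p>5$, and Kawakami and Sato \cite{KS} obtained the classification in all characteristics. The purpose of this paper is to give a simpler proof of the three main theorems of \cite{KS}. The names of the graphs are explained in Section~\ref{sec:prelim}.

\begin{theo}[Kawakami--Sato]\label{thmA}
Suppose that $(R,\m,\kappa)$ is a Noetherian $F$-finite normal local domain of dimension two and characteristic $p>0$ which is klt and not regular. For $R$ to be strongly $F$-regular, it is necessary and sufficient that its minimal resolution have the following two properties.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item All exceptional curves are geometrically reduced over $\kappa$.
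\item The dual graph is a possibly twisted chain, or a possibly twisted star-shaped graph whose type is
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(2,2,d)$ for some $d\geq2$, and $p>2$; or
\item $(2,3,3)$ or $(2,3,4)$, and $p>3$; or
\item $(2,3,5)$, and $p>5$.
\end{enumerate}
\end{enumerate}
\end{theo}

Regular $F$-finite rings are strongly $F$-regular, so nothing is lost by excluding them. The second theorem deals with $F$-purity.

\begin{theo}[Kawakami--Sato]\label{thmB}
Suppose that $R$ is a Noetherian $F$-finite normal local domain of dimension two and characteristic $p>0$ which is lc. Consider the following conditions, in which all graphs may be twisted.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $R$ is strongly $F$-regular.
\item $R$ is a rational double point.
\item $R$ has a star-shaped graph whose type is
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(3,3,3)$ or $(2,3,6)$, and $3\mid p-1$; or
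\item $(2,4,4)$, and $4\mid p-1$; or
\item $(2,2,2,2)$, that is, $\widetilde D_4$, and $p$ is odd.
\end{enumerate}
\item $R$ has graph $\widetilde D_n$ with $n\geq5$, and $p$ is odd.
\item $R$ has the graph of a cusp.
\item $R$ is simple elliptic.
\end{enumerate}
Then \textup{(I)} every $F$-pure $R$ satisfies one of \textup{(1)--(6)}, and \textup{(II)} $R$ is $F$-pure in cases \textup{(1)}, \textup{(3-i)}, \textup{(3-ii)} and \textup{(4)}, as well as in case \textup{(5)} when $p$ is odd.
\end{theo}

The third theorem is the part of the classification that is specific to imperfect fields.

\begin{theo}[Kawakami--Sato]\label{thmC}
Suppose that $(R,\m,\kappa)$ is a Noetherian $F$-finite normal local domain of dimension two which is $F$-pure. Unless $R$ is a rational double point, all exceptional curves on its minimal resolution are geometrically reduced over $\kappa$.
\end{theo}

In \cite{KS}, geometric reducedness is proved from the list of dual graphs, separately for $p>3$, $p=3$ and $p=2$, using $F$-adjunction and the base change theorems of \cite{GLP}. The authors then pass to an \'etale cover, track the dual graph under this cover, and appeal to the arguments of \cite{Hara}. The bounds on $p$ for rational double points are obtained by a further argument.

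We work on the minimal resolution $Y$ of $R$ itself. A surjective map $\phi\colon F_*R\to R$ has a divisor $D_\phi\in|(1-p)K_Y|$, and everything follows from three observations about this divisor.
\begin{itemize}
\item \emph{An exceptional curve contained in $D_\phi$ is geometrically reduced} (Proposition~\ref{prop:sep} and Corollary~\ref{cor:red}). This is a short computation with a $p$-basis of $\kappa$. It gives Theorem~\ref{thmC} and the necessity of (A) for all $p$ at once, with no reference to dual graphs.
\item \emph{For a klt singularity, it is enough to find one $\phi$ for which some exceptional curve has coefficient $p-1$ in $D_\phi$} (Lemma~\ref{lem:dich}). Thus the same constructions prove strong $F$-regularity in Theorem~\ref{thmA} and $F$-purity in Theorem~\ref{thmB}, and no estimates for high powers of Frobenius are needed.
\item \emph{The single inequality $\sum_j\lfloor a/d_j\rfloor\geq a$ controls a star of type $(d_1,d_2,d_3)$}, in both directions and whether or not $R$ is a rational double point (Proposition~\ref{prop:star}). Here $a$ is the coefficient of the central curve in $D_\phi$.
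\end{itemize}
No result of \cite{KS}, \cite{Hara}, \cite{Wat} or \cite{GLP} is assumed. Apart from basic facts about Frobenius, we use only characteristic-free surface theory, including the numerical list of lc graphs in terms of which the theorems are stated. All of it is recalled in Section~\ref{sec:prelim}.

Several ideas come from earlier work. Lifting a splitting from the central curve by a vanishing theorem is Hara's method, and the computation on $\PP^1$ goes back to Watanabe. The treatment of rational double points in Lemma~\ref{lem:exist} is that of \cite[Lemma 2.5]{KS}. Vanishing of splittings along the exceptional curves is used for $p\leq3$ in \cite[Section 3.2]{KS}, and our inequality for stars extends the one found for $E_8$ in \cite[Lemma 4.3]{KS}. This inequality is familiar from Shokurov's complements \cite{Sho}, which were applied to $F$-regularity of surfaces by Hacon and Xu \cite[Section 3]{HX}. Lemma~\ref{lem:node} is a version of the normal crossing criterion of Mehta and Ramanathan \cite{MR}. The closest precedent that we know for Proposition~\ref{prop:sep} is \cite[Lemma 2.4]{GLP}, on geometric reducedness of proper $F$-split schemes. In our statement the divisor need not be $F$-split, and nothing is assumed about its field of constants.

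Section~\ref{sec:prelim} collects the background and introduces $D_\phi$. Theorem~\ref{thmC} is proved in Section~\ref{sec:red}, and Theorems~\ref{thmA} and~\ref{thmB} in Section~\ref{sec:class}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and terminology}
Let $R$ be a Noetherian $F$-finite domain of characteristic $p$. We view elements of $\Hom_R(F^e_*R,R)$ as additive maps $\phi\colon R\to R$ with $\phi(x^{p^e}y)=x\phi(y)$, and call them \emph{$p^{-e}$-linear}. They extend uniquely to the fraction field.
\begin{itemize}
\item $R$ is \emph{$F$-pure} if it has a surjective $p^{-1}$-linear map.
\item $R$ is \emph{strongly $F$-regular} if every nonzero $f\in R$ is sent to $1$ by some $p^{-e}$-linear map with $e>0$. By \cite[Theorem 3.3]{HH}, it suffices to check this for one nonzero $f$ such that $R_f$ is regular.
\end{itemize}

\subsection{Surface singularities}

\begin{setting}\label{set}
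Let $(R,\m,\kappa)$ be a Noetherian $F$-finite normal local domain of dimension two and characteristic $p$ which is not regular. Let $\pi\colon Y\to X=\Spec R$ be the minimal resolution and $E=E_1+\dots+E_N$ its reduced exceptional divisor. Put $\kappa_i=H^0(E_i,\sO_{E_i})$ and $r_i=[\kappa_i:\kappa]$. If $K_X$ is $\Q$-Cartier, in particular if $X$ is lc, define the exceptional $\Q$-divisor $\Delta_Y$ by $K_Y+\Delta_Y=\pi^*K_X$.
\end{setting}

This setting is in force from now on, except in Proposition~\ref{prop:sep}. Intersection numbers and Euler characteristics are taken over $\kappa$. A $\Q$-divisor $M$ is \emph{nef} if $M\cdot E_i\geq0$ for all $i$. The divisor $K_Y$ is nef, and $R$ is a \emph{rational double point} if $K_Y\cdot E_i=0$ for all $i$. For an effective exceptional divisor $Z$ we have $(K_Y+Z)\cdot Z=-2\chi(\sO_Z)$. In particular, $(K_Y+E_i)\cdot E_i=-2r_i$ when $E_i$ has \emph{genus zero}, meaning that $H^1(E_i,\sO_{E_i})=0$.

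We use four standard facts.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{neg} Let $E'$ be a connected union of exceptional curves and $Z$ a $\Q$-divisor supported on $E'$ with $Z\cdot E_i\leq0$ for all $E_i\subseteq E'$. Then either $Z=0$ or all $E_i\subseteq E'$ have positive coefficient in $Z$. This follows from negative definiteness; see \cite[Lemma 3.41]{KM}.
\item\label{van} If $M$ is a nef $\Q$-divisor whose fractional part is supported on $E$, then $H^1(Y,\sO_Y(K_Y+\lceil M\rceil))=0$ \cite[Theorem 10.4]{Kol}.
\item\label{lip} If $H^1(Y,\sO_Y)=0$, then nef line bundles on $Y$ are globally generated and numerically trivial ones are trivial \cite[Theorem 12.1]{Lip}.
\item\label{con} If $E_i$ has genus zero and $r_i=1$, then $\omega_{E_i}^{-1}$ embeds $E_i$ as a conic in $\PP^2_\kappa$. If moreover $E_i$ has a line bundle of odd degree, then $E_i\cong\PP^1_\kappa$ \cite[Lemma 10.6]{Kol}.
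\end{enumerate}

The \emph{dual graph} records the numbers $r_i$, the numbers $E_i\cdot E_j$ and the genera. The graphs of lc singularities are listed in \cite[Section 3.3]{Kol} and \cite[Appendix A]{Sato}. We need only the following features of that list.

\begin{thm}[{\cite{Kol}, \cite{Sato}}]\label{thm:graphs}
If $X$ is lc, its dual graph is of one of the kinds below. In \textup{(a)--(d)} all curves have genus zero. In \textup{(a)--(c)} we have $H^1(Y,\sO_Y)=0$, and the graph is a tree once multiple edges are merged.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \emph{Chain or twisted chain.} We have $r_1=1$, and there is $r\in\{1,2\}$ such that $r_i=E_{i-1}\cdot E_i=r$ for $2\leq i\leq N$.
\item \emph{Star or twisted star of type $(d_1,d_2,d_3)$.} There is a central curve $C$ with $H^0(C,\sO_C)=\kappa$, and the other curves form disjoint arms whose degrees add up to $3$. An arm of degree $r$ is a sequence $C_1,\dots,C_\ell$ such that, with $C_0=C$,
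\[
\dim_\kappa H^0(C_k,\sO_{C_k})=C_{k-1}\cdot C_k=r,\qquad C_k^2=-rb_k\qquad(1\leq k\leq\ell)
\]
for integers $b_k\geq2$. Its determinant is $d=v_{\ell+1}$, where $v_0=0$, $v_1=1$ and $v_{k+1}=b_kv_k-v_{k-1}$. The type lists the determinants, an arm of degree $r$ being counted $r$ times. It satisfies $\sum_j1/d_j\geq1$.
\item \emph{$\widetilde D_n$ or twisted $\widetilde D_n$, with $n\geq4$.} The set of coefficients of $\Delta_Y$ is $\{1/2,1\}$. For $n\geq5$, the curves of coefficient $1$ form a chain or twisted chain with at least two members.
\item \emph{Cusp or twisted cusp.} We have $N\geq2$ and $\Delta_Y=E$.
\item \emph{Simple elliptic.} The curve $E$ is irreducible of arithmetic genus one.
\end{enumerate}
Moreover, $X$ is klt exactly in case \textup{(a)} and in case \textup{(b)} with $\sum_j1/d_j>1$.
\end{thm}

The types with $\sum_j1/d_j>1$ are those in Theorem~\ref{thmA}. The types with $\sum_j1/d_j=1$ are $(3,3,3)$, $(2,3,6)$ and $(2,4,4)$. Note also that for $i\neq j$,
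\begin{equation}\label{eq:point}
E_i\cdot E_j=r_j\quad\Longrightarrow\quad E_i\cap E_j\cong\Spec\kappa_j\ \text{ as schemes},
\end{equation}
because the coordinate ring of $E_i\cap E_j$ is then a $\kappa_j$-algebra of dimension one.

\subsection{The divisor of a \texorpdfstring{$p^{-1}$}{1/p}-linear map}
Since $Y$ is regular, its Frobenius is finite and flat. For divisors $G$ and $G'$ on $Y$, duality gives
\begin{equation}\label{eq:dual}
\mathcal{H}om\bigl(F_*\sO_Y(G),\sO_Y(G')\bigr)\cong F_*\sO_Y\bigl((1-p)K_Y-G+pG'\bigr).
\end{equation}
A nonzero $p^{-1}$-linear map $\phi$ on $R$ is therefore a rational section of $\sO_Y((1-p)K_Y)$. We write its divisor as
\[
D_\phi=H_\phi+Z_\phi,
\]
where $Z_\phi$ is exceptional and $H_\phi$ has no exceptional component. We have $H_\phi\geq0$ because $\phi(R)\subseteq R$. Conversely, since $H^0(Y,\sO_Y)=R$, every effective divisor linearly equivalent to $(1-p)K_Y$ is of the form $D_\phi$.

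For every $i$ we have
\begin{equation}\label{eq:antinef}
\bigl((p-1)K_Y+Z_\phi\bigr)\cdot E_i=-H_\phi\cdot E_i\leq0.
\end{equation}
As $K_Y$ is nef, \ref{neg} shows that $Z_\phi=0$ or $Z_\phi\geq E$. In particular $D_\phi\geq0$, so $\phi$ preserves every local ring $(V,\n)$ of $Y$. On $V$ we can write $\phi=\Phi(g\,\cdot)$, where $\Phi$ generates $\Hom_V(F_*V,V)$ over $F_*V$ and $g$ is a local equation of $D_\phi$. An element of the free module $F_*V$ lies in $\n F_*V=F_*\n^{[p]}$ exactly when all linear forms send it into $\n$. Hence, as in \cite{Fed}, for an ideal $J\subseteq V$,
\begin{equation}\label{eq:fedder}
\phi(J)\subseteq\n\quad\Longleftrightarrow\quad gJ\subseteq\n^{[p]}.
\end{equation}
Taking $J=V$ at the generic points of $E$, we see that the coefficients of $Z_\phi$ are at most $p-1$ when $\phi$ is surjective.

The necessary conditions in Theorems~\ref{thmA} and~\ref{thmC} will be deduced from the following property.
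\begin{equation}\tag{$*$}\label{star}
\text{There is a surjective $p^{-1}$-linear map $\phi\colon R\to R$ with $D_\phi\geq E$.}
\end{equation}

\begin{lem}\label{lem:exist}
Property \eqref{star} holds if $R$ is strongly $F$-regular, and also if $R$ is $F$-pure and not a rational double point.
\end{lem}

\begin{proof}
In both cases there is a surjective $p^{-1}$-linear map $\psi$, and we are done unless $Z_\psi=0$. Suppose that $Z_\psi=0$. Then \eqref{eq:antinef} gives $K_Y\cdot E_i=H_\psi\cdot E_i=0$ for all $i$. So $R$ is a rational double point, and is strongly $F$-regular by assumption. Also $D_\psi=0$, because every nonempty closed subset of $Y$ meets $E$.

By normality, $\psi$ generates $\Hom_R(F_*R,R)$ over $F_*R$. By Hom-tensor adjunction, $\psi^e$ then generates $\Hom_R(F^e_*R,R)$ for every $e$ (see \cite[Lemma 3.9]{Sch}). Strong $F$-regularity therefore rules out $\psi(\m)\subseteq\m$. Take $f\in\m$ such that $\psi(f)$ is a unit. The map $\phi=\psi(f\,\cdot)$ is surjective, and $D_\phi=\Div_Y(f)\geq E$.
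\end{proof}

\begin{lem}\label{lem:dich}
Assume that $K_X$ is $\Q$-Cartier, and let $\phi$ be a surjective $p^{-1}$-linear map. If $D_\phi\neq(p-1)\Delta_Y$, then $R$ is strongly $F$-regular. In particular, this is so if $X$ is klt and some $E_i$ has coefficient $p-1$ in $D_\phi$.
\end{lem}

\begin{proof}
The effective divisor $D=\pi_*D_\phi\sim(1-p)K_X$ is $\Q$-Cartier, and
\begin{equation}\label{eq:crepant}
D_\phi=(p-1)\Delta_Y+\pi^*D,
\end{equation}
since the difference is exceptional and numerically trivial. Thus $D\neq0$, and $mD=\Div(f)$ for some $m>0$ and $f\in\m$.

For $k\geq1$ we have $\phi(R(kD))\subseteq R((k-1)D)$. Indeed, this can be checked on the localization $V$ at a height one prime, where
\[
\phi(g^{-k}V)=\Phi(g^{1-k}V)\subseteq\Phi(g^{p(1-k)}V)\subseteq g^{1-k}V.
\]
It follows that $\phi^m(f^{-1}R)\subseteq R$. Choose $c\in R$ with $\phi^m(c)=1$. Then $x\mapsto\phi^m(cx/f)$ is a $p^{-m}$-linear map on $R$ sending $f$ to $1$. Since $R_f$ is regular, $R$ is strongly $F$-regular. The last assertion holds because the coefficients of $\Delta_Y$ are less than $1$ when $X$ is klt.
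\end{proof}

\section{Geometric reducedness of exceptional curves}\label{sec:red}

The following statement involves no geometry and no hypothesis on the dimension.

\begin{prop}\label{prop:sep}
Let $(R,\m,\kappa)\subseteq(V,\n,L)$ be a local inclusion of local rings of characteristic $p$, with $[\kappa:\kappa^p]<\infty$. Suppose that a $p^{-1}$-linear map $\phi\colon V\to V$ satisfies
\[
\phi(R)=R\qquad\text{and}\qquad\phi(\n^{p-1})\subseteq\n.
\]
Then $L$ is separable over $\kappa$.
\end{prop}

\begin{proof}
Let $u_1,\dots,u_s\in R$ lift a $p$-basis of $\kappa$. The monomials $u^\alpha$ with $\alpha\in I=\{0,\dots,p-1\}^s$ then lift a basis of $\kappa$ over $\kappa^p$. We claim that the $R$-linear map
\[
F_*R\longrightarrow R^{I},\qquad c\longmapsto\bigl(\phi(cu^\alpha)\bigr)_{\alpha\in I}
\]
is surjective. If not, Nakayama's lemma gives $b_\alpha\in R$, not all in $\m$, such that
\[
\phi\Bigl(c\sum_\alpha b_\alpha^pu^\alpha\Bigr)=\sum_\alpha b_\alpha\phi(cu^\alpha)\in\m\qquad\text{for all }c\in R.
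\]
But $\sum_\alpha b_\alpha^pu^\alpha$ is a unit, so this contradicts $\phi(R)=R$.

Now suppose that $L/\kappa$ is not separable. By Mac Lane's criterion \cite[Theorem 26.4]{Mat}, the residues of the $u^\alpha$ are linearly dependent over $L^p$. Hence $\bar u_j\in L^p[\bar u_1,\dots,\bar u_{j-1}]$ for some $j$. In other words,
\[
h=u_j-w\in\n\qquad\text{for some }w\in V^p[u_1,\dots,u_{j-1}].
\]
By the binomial theorem, $h^{p-1}$ is the sum of $u_j^{p-1}$ and a $V^p$-linear combination of the other monomials $u^\alpha$ with $\alpha\in I$. By the claim, there is $c\in R$ such that $\phi(cu_j^{p-1})=1$ and $\phi(cu^\alpha)=0$ for all these other monomials. Then $\phi(ch^{p-1})=1$, which contradicts $\phi(\n^{p-1})\subseteq\n$.
\end{proof}

\begin{cor}\label{cor:red}
If \eqref{star} holds, then every $E_i$ is geometrically reduced over $\kappa$.
\end{cor}

\begin{proof}
Let $(V,\n)$ be the discrete valuation ring of $E_i$. A local equation $g$ of $D_\phi$ lies in $\n$, so $g\n^{p-1}\subseteq\n^p=\n^{[p]}$. By \eqref{eq:fedder} we get $\phi(\n^{p-1})\subseteq\n$. By Proposition~\ref{prop:sep}, the function field of the integral curve $E_i$ is separable over $\kappa$, which is the assertion.
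\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
There is nothing to prove if $R$ is regular. Otherwise, apply Lemma~\ref{lem:exist} and Corollary~\ref{cor:red}.
\end{proof}

\section{Classification over arbitrary residue fields}\label{sec:class}

In this section $X$ is lc. We construct surjective maps in two ways: from a crossing point of two curves, and from the central curve of a star.

\subsection{Chains, \texorpdfstring{$\widetilde D_n$}{Dn} and cusps}

\begin{lem}\label{lem:node}
Let $G\sim(1-p)K_Y$ be an effective divisor, and let $y\in E$ be a closed point with $\kappa(y)$ separable over $\kappa$. Suppose that $G$ has local equation $(st)^{p-1}$ at $y$, where $s,t$ generate the maximal ideal $\n$ of $V=\sO_{Y,y}$. Then $G=D_\phi$ for a surjective $\phi\colon R\to R$.
\end{lem}

\begin{proof}
Write $G=D_\phi$. By \eqref{eq:fedder}, we have $\phi(\n)\subseteq\n$ and $\phi(V)\not\subseteq\n$. Since $\kappa(y)/\kappa$ is finite and separable, $\kappa(y)=\kappa(y)^p[\kappa]$. So every element of $V$ is congruent modulo $\n$ to a sum $\sum_kx_k^pc_k$ with $x_k\in V$ and $c_k\in R$. If $\phi(R)$ were contained in $\m$, we would get $\phi(V)\subseteq\n$. Hence $\phi(R)=R$.
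\end{proof}

\begin{prop}\label{prop:chain}
If the graph is a chain or twisted chain and every $E_i$ is geometrically reduced over $\kappa$, then $R$ is strongly $F$-regular.
\end{prop}

\begin{proof}
The divisor $M=-(K_Y+E)$ is nef, since $M\cdot E_i=2r_i-(E-E_i)\cdot E_i\geq0$. We will find an effective $H\sim M$ such that Lemma~\ref{lem:node} applies to $G=(p-1)(E+H)$ at a point of $E_1$. Then $E_1$ has coefficient $p-1$ in $G$, and Lemma~\ref{lem:dich} finishes the proof.

Suppose that $N\geq2$. By \eqref{eq:point}, $E_1\cap E_2$ is a reduced point $y$ with residue field $\kappa_2$. This field is separable over $\kappa$ because $E_2$ is geometrically reduced. No other $E_i$ passes through $y$, and by \ref{lip} we can choose $H$ avoiding $y$.

Suppose that $N=1$. By \ref{con}, $E$ is a conic $\{Q(x_0,x_1,x_2)=0\}$ with $\sO_E(M)\cong\sO_E(1)$, and $Q$ is not a square over $\bar\kappa$. If $p$ is odd, we may assume that $Q$ is diagonal and involves both $x_0^2$ and $x_1^2$. If $p=2$, we may assume that $Q$ involves $x_0x_1$. In either case the section $x_2$ of $\sO_E(M)$ cuts out a subscheme of length two which is \'etale over $\kappa$. This section lifts to $Y$, because $M-E=K_Y+2M$ has no $H^1$ by \ref{van}. Take for $H$ the divisor of a lift, and for $y$ any point of $H\cap E$.
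\end{proof}

\begin{prop}\label{prop:Dn}
If the graph is $\widetilde D_n$ or twisted $\widetilde D_n$ with $n\geq5$, and $p$ is odd, then $R$ is $F$-pure.
\end{prop}

\begin{proof}
The divisor $G=(p-1)\Delta_Y$ is integral, so $G\sim(1-p)K_Y$ by \ref{lip}. By Theorem~\ref{thm:graphs}(c) and \eqref{eq:point}, two curves of coefficient $1$ in $\Delta_Y$ meet in a reduced point of degree at most two over $\kappa$, which lies on no other $E_i$. This point is separable as $p$ is odd, so Lemma~\ref{lem:node} applies.
\end{proof}

\begin{prop}\label{prop:cusp}
If $X$ is a cusp or twisted cusp and $p$ is odd, then $R$ is $F$-pure.
\end{prop}

\begin{proof}
We check the hypotheses of Lemma~\ref{lem:node} for $G=(p-1)E$ and any point $y\in E_i\cap E_j$ with $i\neq j$.

\emph{Step 1: $K_Y+E\sim0$.} Since $K_Y+E$ is numerically trivial, \ref{van} gives $H^1(Y,\sO_Y(-E))=0$, and so $H^0(E,\sO_E)=\kappa$. As $\chi(\sO_E)=0$, the sheaf $\omega_E$ has a nonzero section. This section vanishes nowhere, because $E$ is reduced and connected and $\omega_E$ has degree zero on each component. It lifts to $\sO_Y(K_Y+E)$, since $H^1(Y,\sO_Y(K_Y))=0$ by \ref{van}. The zero locus of the lift misses $E$, and is therefore empty.

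\emph{Step 2: $E$ has simple normal crossings at $y$.} The pair $(Y,E)$ is lc, and a reduced lc boundary on a regular surface has multiplicity at most two at each point. So $E_i$ and $E_j$ are regular at $y$, and no other component contains $y$. They are not tangent, since otherwise blowing up $y$ would give an lc boundary with a triple point.

\emph{Step 3: $\kappa(y)$ is separable over $\kappa$.} We have $[\kappa(y):\kappa_i]\leq(E-E_i)\cdot E_i/r_i=2$, so $\kappa(y)/\kappa_i$ is separable. Let $E'$ be the base change of $E$ to the separable closure $\kappa^s\subseteq\bar\kappa$. Then $H^0(E',\sO_{E'})=\kappa^s$, and $E'$ is obtained by gluing the connected components $W$ of the curves $E_i\times_\kappa\kappa^s$ in pairs along reduced points $z$. The fields $H^0(W,\sO_W)$ and $\kappa(z)$ are purely inseparable over $\kappa^s$, so each has a unique $\kappa^s$-embedding in $\bar\kappa$. For $z\in W$, the extension $H^0(W,\sO_W)\subseteq\kappa(z)$ is also separable, hence trivial. Since $E'$ is connected, all these fields have the same image $L\subseteq\bar\kappa$. The elements of $L$ then glue to global functions on $E'$, so $L=\kappa^s$. Thus $\kappa(y)\otimes_\kappa\kappa^s$ is a product of copies of $\kappa^s$, as required.
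\end{proof}

\subsection{Star-shaped graphs}
Assume that the graph is a star or twisted star of type $(d_1,d_2,d_3)$, with the notation of Theorem~\ref{thm:graphs}(b). Define
\[
\Delta=C+\sum_{\text{arms}}\ \sum_{k=1}^{\ell}\Bigl(1-\frac{v_k}{d}\Bigr)C_k,
\qquad
\nu(a)=\sum_{j=1}^3\Bigl\lfloor\frac{a}{d_j}\Bigr\rfloor-a.
\]
The $v_k$ increase with $k$, so $\Delta$ is effective. The first curve of an arm of determinant $d$ has coefficient $1-1/d$. From $K_Y\cdot C_k=r(b_k-2)$ and $(K_Y+C)\cdot C=-2$ we get
\begin{equation}\label{eq:Delta}
\begin{aligned}
(K_Y+\Delta)\cdot C_k&=\frac rd\,(b_kv_k-v_{k-1}-v_{k+1})=0\qquad(k\geq1),\\
(K_Y+\Delta)\cdot C&=1-\sum_j\frac1{d_j}\leq0.
\end{aligned}
\end{equation}

\begin{prop}\label{prop:star}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If \eqref{star} holds, then $\nu(a)\geq0$ for some integer $a$ with $1\leq a\leq p-1$.
\item If $\nu(p-1)\geq0$ and all $\kappa_i$ are separable over $\kappa$, then there is a surjective $\phi$ such that $C$ has coefficient $p-1$ in $D_\phi$.
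\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $\phi$ as in \eqref{star}, and let $a$ be the coefficient of $C$ in $Z=Z_\phi$. Then $1\leq a\leq p-1$. Since $K_Y$ is nef, \eqref{eq:antinef} gives $(aK_Y+Z)\cdot E_i\leq0$ for all $i$. The divisor $Z-a\Delta$ is supported on the arms, and by \eqref{eq:Delta} it has nonpositive degree on each of their curves. So $Z\geq a\Delta$ by \ref{neg}. As $Z$ is integral, the first curve of an arm of determinant $d$ has coefficient at least $a-\lfloor a/d\rfloor$ in $Z$. Therefore
\[
0\geq(aK_Y+Z)\cdot C\geq-2a+\sum_{j=1}^3\Bigl(a-\Bigl\lfloor\frac a{d_j}\Bigr\rfloor\Bigr)=-\nu(a).
\]

(2) Put $G=\lfloor p\Delta\rfloor-pC$, an effective divisor supported on the arms. We first construct a map $\theta\colon F_*\sO_C(G)\to\sO_C$ with $\theta(1)=1$.

The arms cut out a Cartier divisor of degree three on $C$, so $C\cong\PP^1_\kappa$ by \ref{con}. By \eqref{eq:point} and separability, this divisor consists of three distinct points over $\bar\kappa$, which we place at $t=0,1,\infty$. The multiplicities of $G|_C$ at these points are
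\[
m_j=\Bigl\lfloor p-\frac p{d_j}\Bigr\rfloor=p-1-\Bigl\lfloor\frac{p-1}{d_j}\Bigr\rfloor.
\]
Their sum is $2(p-1)-\nu(p-1)\leq2(p-1)$. Choose integers $n_j$ with $m_j\leq n_j\leq p-1$ and $n_1+n_2+n_3=2(p-1)$. The section $t^{n_1}(t-1)^{n_2}(dt)^{1-p}$ of $\omega_{\PP^1}^{1-p}$ vanishes to orders $n_1,n_2,n_3$ at the three points. By duality it defines a map $F_*\sO_{C_{\bar\kappa}}(G)\to\sO_{C_{\bar\kappa}}$. This map sends $1$ to the $p$-th root of the coefficient of $t^{p-1}$ in $t^{n_1}(t-1)^{n_2}$ (see \cite[Section 1.3]{BK}). The coefficient is
\[
\pm\binom{n_2}{p-1-n_1},
\]
which is nonzero because $0\leq p-1-n_1\leq n_2<p$. Rescale the map so that $1\mapsto1$, restrict it to $F_*\sO_C(G)$, and compose with the map $\sO_C\otimes_\kappa\bar\kappa\to\sO_C$ induced by a $\kappa$-linear retraction $\bar\kappa\to\kappa$. This gives $\theta$.

The sheaf $\mathcal F=F_*\sO_Y(G)$ is locally free. Hence the obstruction to lifting the composite $\mathcal F\to F_*\sO_C(G)\xrightarrow{\theta}\sO_C$ to a map $\phi\colon\mathcal F\to\sO_Y$ lies in
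\[
H^1\bigl(Y,\mathcal{H}om(\mathcal F,\sO_Y(-C))\bigr)\cong H^1\bigl(Y,\sO_Y(K_Y+\lceil-p(K_Y+\Delta)\rceil)\bigr),
\]
where we used \eqref{eq:dual}. This group vanishes by \eqref{eq:Delta} and \ref{van}, so a lift $\phi$ exists. We restrict it to $F_*\sO_Y$. The element $\phi(1)\in R$ equals $1$ on $C$, so it is a unit and $\phi(R)=R$. By construction, $\phi$ preserves the ideal of $C$. By \eqref{eq:fedder} at the generic point of $C$, the coefficient of $C$ in $D_\phi$ is at least $p-1$, and hence equal to $p-1$.
\end{proof}

\begin{lem}\label{lem:arith}
If $\sum_j1/d_j>1$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\nu(a)\geq0$ for some integer $a$ with $1\leq a\leq p-1$;
\item $p$ satisfies the bound in Theorem~\ref{thmA}\,\textup{(B)};
\item $\nu(p-1)\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
For the types $(2,2,d)$, $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$, the least $a\geq1$ with $\nu(a)\geq0$ is $2$, $3$, $4$ and $6$, respectively. So (a) implies (b).

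Since $\nu(a+b)\geq\nu(a)+\nu(b)$, the set $\{a\mid\nu(a)\geq0\}$ is closed under addition. For $(2,2,d)$ it contains $2$, hence all positive even numbers. For $(2,3,3)$ and $(2,3,4)$ it contains $4$ and $6$, hence all even numbers $\geq4$. For $(2,3,5)$ it contains $6$ and $10$, hence all numbers $\geq6$ congruent to $0$ or $4$ modulo $6$. So (b) implies (c). Clearly (c) implies (a).
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thmA}]
We show that for a klt singularity, strong $F$-regularity, property \eqref{star}, and the conjunction of (A) and (B) are all equivalent.

Strong $F$-regularity implies \eqref{star} by Lemma~\ref{lem:exist}. Property \eqref{star} implies (A) by Corollary~\ref{cor:red}. It implies (B) by Theorem~\ref{thm:graphs}, Proposition~\ref{prop:star}(1) and Lemma~\ref{lem:arith}.

Assume (A) and (B). Chains and twisted chains are covered by Proposition~\ref{prop:chain}. For a star or twisted star, the $\kappa_i$ are separable over $\kappa$ by (A), and $\nu(p-1)\geq0$ by Lemma~\ref{lem:arith}. So $R$ is strongly $F$-regular by Proposition~\ref{prop:star}(2) and Lemma~\ref{lem:dich}.
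\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
(I) Let $R$ be $F$-pure, and assume that it is neither strongly $F$-regular nor a rational double point. Then \eqref{star} holds by Lemma~\ref{lem:exist}, so $X$ is not klt by the equivalence just proved. Moreover, $(p-1)\Delta_Y$ is integral by Lemma~\ref{lem:dich}. We go through the non-klt cases of Theorem~\ref{thm:graphs}.

In case (b) we have $\sum_j1/d_j=1$, so $\Delta_Y=\Delta$ by \eqref{eq:Delta}. Thus every $d_j$ divides $p-1$, which gives (3-i) or (3-ii). In case (c), the coefficient $1/2$ forces $p$ to be odd, which gives (3-iii) or (4). Cases (d) and (e) are (5) and (6).

(II) Case (1) is clear. In cases (3-i) and (3-ii), $p$ is odd and every $d_j$ divides $p-1$, so $\nu(p-1)=0$. Also $r_i\leq3<p$, so the $\kappa_i$ are separable over $\kappa$, and Proposition~\ref{prop:star}(2) applies. Cases (4) and (5) are Propositions~\ref{prop:Dn} and~\ref{prop:cusp}.
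\end{proof}

\begin{rem}\label{rem:cusp}
The same arguments settle cusps in characteristic two. Let $X$ be a cusp or twisted cusp in any characteristic, and let $y$ be a point where two exceptional curves meet. Then $R$ is $F$-pure if and only if $\kappa(y)$ is separable over $\kappa$.

Indeed, Steps 1 and 2 of Proposition~\ref{prop:cusp} are valid for all $p$, and they give sufficiency. Conversely, a surjective $\phi$ has $D_\phi\geq(p-1)E$ by \eqref{eq:crepant}. It therefore preserves the maximal ideal of $\sO_{Y,y}$ by \eqref{eq:fedder}, and Proposition~\ref{prop:sep} applies with $V=\sO_{Y,y}$.
\end{rem}

It is stated in \cite[Remark 4.4(1)]{KS} that geometric reducedness of the $E_i$ is enough for a cusp to be $F$-pure when $p=2$. The next example shows that the intersection points must also be taken into account. This does not affect Theorems~\ref{thmA}--\ref{thmC}.

\begin{eg}
Let $k$ be an $F$-finite field of characteristic two, let $a\in k\setminus k^2$, and let $R$ be the local ring at the origin of the surface
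\[
z(x^2+ay^2+yz)+y^4=0.
\]
The exceptional divisor $E$ of the blow-up $Y$ of the origin is the union of the line $z=0$ and the smooth conic $x^2+ay^2+yz=0$. They meet at a single point, which lies in the chart $x=yx_1$, $z=yz_1$. There the surface has equation $y=z_1(z_1+x_1^2+a)$, and the point has maximal ideal $(z_1,x_1^2+a)$. So $Y$ is regular and $E$ has simple normal crossings. Since $R$ has multiplicity three, $K_Y+E=\pi^*K_X$. Hence $R$ is an lc cusp with minimal resolution $Y$, and both exceptional curves are smooth over $k$. However, the equation lies in $(x^2,y^2,z^2)$, so $R$ is not $F$-pure by Fedder's criterion \cite{Fed}. In agreement with Remark~\ref{rem:cusp}, the intersection point has residue field $k(\sqrt a)$.
\end{eg}

\begin{thebibliography}{GLP+15}

\bibitem[BK05]{BK}
M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

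\bibitem[Fed83]{Fed}
R.~Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. \textbf{278} (1983), 461--480.

\bibitem[GLP+15]{GLP}
Y.~Gongyo, Z.~Li, Zs.~Patakfalvi, K.~Schwede, H.~Tanaka and R.~Zong, \emph{On rational connectedness of globally $F$-regular threefolds}, Adv. Math. \textbf{280} (2015), 47--78.

\bibitem[Har98]{Hara}
N.~Hara, \emph{Classification of two-dimensional $F$-regular and $F$-pure singularities}, Adv. Math. \textbf{133} (1998), 33--53.

\bibitem[HH89]{HH}
M.~Hochster and C.~Huneke, \emph{Tight closure and strong $F$-regularity}, M\'em. Soc. Math. France \textbf{38} (1989), 119--133.

\bibitem[HW02]{HW}
N.~Hara and K.-i.~Watanabe, \emph{$F$-regular and $F$-pure rings vs.\ log terminal and log canonical singularities}, J. Algebraic Geom. \textbf{11} (2002), 363--392.

\bibitem[HX15]{HX}
C.~D.~Hacon and C.~Xu, \emph{On the three dimensional minimal model program in positive characteristic}, J. Amer. Math. Soc. \textbf{28} (2015), 711--744.

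\bibitem[KM98]{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

\bibitem[Kol13]{Kol}
J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. 200, Cambridge Univ. Press, 2013.

\bibitem[KS26]{KS}
T.~Kawakami and K.~Sato, \emph{Classification of strongly $F$-regular and $F$-pure surface singularities with imperfect residue fields}, arXiv:2611.27597.

\bibitem[Lip69]{Lip}
J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969), 195--279.

\bibitem[Mat86]{Mat}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge Univ. Press, 1986.

\bibitem[MR85]{MR}
V.~B.~Mehta and A.~Ramanathan, \emph{Frobenius splitting and cohomology vanishing for Schubert varieties}, Ann. of Math. \textbf{122} (1985), 27--40.

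\bibitem[MS91]{MS}
V.~B.~Mehta and V.~Srinivas, \emph{Normal $F$-pure surface singularities}, J. Algebra \textbf{143} (1991), 130--143.

\bibitem[Sat23]{Sato}
K.~Sato, \emph{General hyperplane sections of log canonical threefolds in positive characteristic}, arXiv:2303.14599.

\bibitem[Sch09]{Sch}
K.~Schwede, \emph{$F$-adjunction}, Algebra Number Theory \textbf{3} (2009), 907--950.

\bibitem[Sho00]{Sho}
V.~V.~Shokurov, \emph{Complements on surfaces}, J. Math. Sci. \textbf{102} (2000), 3876--3932.

\bibitem[ST20]{ST}
K.~Sato and S.~Takagi, \emph{General hyperplane sections of threefolds in positive characteristic}, J. Inst. Math. Jussieu \textbf{19} (2020), 647--661.

\bibitem[Wat91]{Wat}
K.-i.~Watanabe, \emph{$F$-regular and $F$-pure normal graded rings}, J. Pure Appl. Algebra \textbf{71} (1991), 341--350.

\end{thebibliography}

\end{document}
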